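\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\pp}{\mathbf{PP}}
\newcommand{\shp}{\mathbf{\#P}}
\newcommand{\fpnp}{\mathbf{FP}^{\mathbf{NP}}}
\newcommand{\prob}[1]{\textup{\textsc{#1}}}

\begin{document}
\title{The Exact Complexity of Frequency Bounds and\\ Maximum Entropy Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the probabilities of some conjunctions of binary attributes are known, the probability of another event can be bounded by a linear program or estimated by maximum entropy. The first task is known to be $\np$-hard and the second $\pp$-hard. In 2006 Tatti asked for the exact complexity of the two bounds.

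We prove that both bounds are $\fpnp$-complete under reductions that make a single query. This holds even if the event is a pair of attributes and every other pair is known. The same classification follows for Boole's problem of bounding a union from all single and pairwise probabilities.

We also classify the maximum entropy estimate. Approximating it is equivalent to counting. Comparing it exactly with a threshold is equivalent to finding the sign of a straight-line program with counting gates, and so lies in the counting hierarchy.
\end{abstract}

\section{Introduction}

Suppose that a table of binary data is out of reach, and that we are told only how often certain sets of columns are true together. We would like to know how often some other combination occurs. There are two standard answers. The cautious one is the range of values over all distributions that agree with what we were told~\cite{hailperin}. The other is the value under the agreeing distribution of largest entropy~\cite{paris,pavlov}. Both are defined by optimisation over exponentially many variables, and both are known to be hard to compute. In this paper we determine how hard. A small case already shows that the two answers behave differently.

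\begin{example}
\label{ex:three}
Take three attributes, each true with probability $2/5$, and let every pair be true with probability $1/5$. Write $t$ for the probability that all three are true. A pattern with three, two, one or no true attributes then has probability
\[
t,\qquad \tfrac15-t,\qquad t,\qquad \tfrac25-t,
\]
respectively. Hence $t$ ranges over $[0,1/5]$, and the probability $3/5+t$ of the union ranges over $[3/5,4/5]$. The entropy is largest when $t^4=(2/5-t)(1/5-t)^3$. With $u=5t$ this reads $5u^3-9u^2+7u-2=0$, which has no rational root. The estimate is the irrational number $t\approx 0.115$.
\end{example}

The question about the union goes back to Boole~\cite{boole}, and its $\np$-hardness was proved recently~\cite{kaski}. The question about a conjunction arises in data mining, where frequent itemsets serve as a summary of a database. For this setting Tatti~\cite{tatti-complexity} showed that comparing the upper bound with a threshold is $\np$-complete, and that comparing the maximum entropy estimate with a threshold is $\pp$-hard. He left open the complexity of computing the upper bound, asking whether it is $\mathbf{FNP}$-complete or $\fpnp$-complete, and also the complexity of the lower bound.

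We show that both bounds are $\fpnp$-complete. The point of this statement is that a single bound contains the outcome of an entire adaptive computation with an $\np$ oracle. The result needs only pairs of attributes, and it extends to both sides of Boole's problem. For maximum entropy we give matching upper and lower bounds, both for approximation and for exact comparison.

All the hardness proofs meet the same obstacle. To impose a logical relation on a few attributes we must publish their joint distribution. In a hard instance this distribution depends on the very quantity that we cannot compute. We therefore split each value into random shares, so that the published marginals are the same whatever the answer is.

Section~\ref{sec:prel} defines the problems, and Section~\ref{sec:hide} gives the encoding by shares. Conjunctions are treated in Section~\ref{sec:conj}, unions in Section~\ref{sec:union} and maximum entropy in Section~\ref{sec:me}. Section~\ref{sec:concl} sums up. The proofs of the theorems are collected in the Appendix.

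\section{Preliminaries}
\label{sec:prel}

We work with $K$ binary attributes, called \emph{items}. A \emph{transaction} is a vector in $\set{0,1}^K$, which we identify with its set of true items. For a set $U$ of items, or \emph{itemset}, let $S_U(x)$ be $1$ if $U\subseteq x$ and $0$ otherwise. The \emph{frequency} of $U$ under a distribution on transactions is the mean of $S_U$.

An input consists of a family $\mathcal F$ of itemsets that is closed under subsets, and a rational number $\theta_U$ for each $U\in\mathcal F$. A distribution \emph{satisfies} $\theta$ if each $U\in\mathcal F$ has frequency $\theta_U$. As in~\cite{tatti-complexity}, the input is promised to be \emph{consistent}, meaning that some distribution satisfies it. All our reductions keep this promise. We study the following problems.
\begin{itemize}
\item \prob{MaxQuery} and \prob{MinQuery}: given also an itemset $B$, find its largest and its smallest frequency under a satisfying distribution.
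\item \prob{MaxUnion} and \prob{MinUnion}: here $\mathcal F$ consists of all itemsets of size at most two. Find the largest and the smallest probability that at least one item is true.
\item \prob{EntrQueryDec}: given also an itemset $B$ and a rational $\tau$, decide whether the frequency of $B$ exceeds $\tau$ under $p^{ME}$, the satisfying distribution of largest entropy.
\end{itemize}

We write $H$ for entropy, and logarithms are natural. We use a standard way of recognising the maximiser~\cite{csiszar}. Suppose that $p$ meets some linear constraints and is positive on a set that carries every distribution meeting them. If $\log p$ is, on that set, an affine combination of the constrained functions, then $p$ is the unique maximiser. Indeed, $H(p)-H(p')$ then equals the Kullback--Leibler divergence $D(p'\|p)$ for every competitor $p'$.

The class $\fpnp$ consists of the functions computable in polynomial time with an $\np$ oracle. A \emph{metric reduction} from $f$ to $g$ is a pair of polynomial-time maps with $f(x)=T_2(x,g(T_1(x)))$. Completeness for $\fpnp$ always refers to these reductions. In the problem \prob{LexMax} we are given a boolean circuit on $n$ inputs that accepts the zero vector, and we must find the largest value of $\operatorname{val}(x)=\sum_i2^{i-1}x_i$ over accepted inputs. This problem is $\fpnp$-complete~\cite{krentel}.

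\section{Hiding Events behind Small Marginals}
\label{sec:hide}

Hard instances are easier to design when arbitrary events may be constrained. In this section we show how to trade such events for marginals of at most four variables.

\begin{definition}
An \emph{event system} consists of a set $\Omega\subseteq\set{0,1}^k$, events $E_1,\ldots,E_m\subseteq\Omega$ and a query $Q\subseteq\Omega$, all given by boolean circuits, together with rationals $\eta_1,\ldots,\eta_m\in[0,1]$. A distribution $p$ on $\Omega$ is \emph{feasible} if $p(E_j)=\eta_j$ for all $j$.
\end{definition}

\begin{definition}
A \emph{block system} is a set of binary variables covered by blocks of at most four variables, with a distribution $\mu_j$ on the assignments of the $j$th block. A joint distribution is \emph{admissible} if its marginal on each block is the prescribed one.
\end{definition}

The next example contains the idea of the encoding.

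\begin{example}
\label{ex:share}
Let $w$ be a random bit whose distribution we do not know. Draw an independent fair bit $w'$ and put $w''=w+w'$ modulo two. Each of the \emph{shares} $w'$ and $w''$ is fair, so we can publish both marginals. The unknown quantity survives in the pair, since $\Pr(w'=w''=1)=\Pr(w=0)/2$.
\end{example}

We do this to every wire of the circuits, and check each gate by a chain of masked partial sums.

\begin{theorem}
\label{thr:hide}
From an event system we can construct in polynomial time a block system, two of whose blocks are single variables $s_1$ and $s_2$, an integer $r$, and a map from assignments to $\set{0,1}^k$, with the following properties.
\begin{enumerate}
\item The image $p$ of any admissible $q$ is feasible, and
\[
q(s_1=s_2=1)=p(Q)/2,\qquad H(q)\le H(p)+r\log 2.
\]
\item Every feasible $p$ is the image of an admissible $q$ with $H(q)=H(p)+r\log2$.
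\item Every prescribed probability is a multiple of $1/8$, or equals $\eta_j/2$ or $(1-\eta_j)/2$ for some $j$.
\end{enumerate}
\end{theorem}

Thus the range of the query is preserved up to the factor $1/2$. So is its maximum entropy value, because the admissible distribution of largest entropy must map to the feasible distribution of largest entropy.

Splitting wires into shares is a technique from cryptography~\cite{isw}. Broadbent and Grilo~\cite{broadbent} used encodings with predictable local views to prove hardness of the quantum marginal problem. The argument that an extension of constant entropy commutes with entropy maximisation appears in~\cite{tatti-safe}.

\section{Bounds for a Conjunction}
\label{sec:conj}

We now answer the question of~\cite{tatti-complexity}.

\begin{theorem}
\label{thr:conj}
\prob{MaxQuery} and \prob{MinQuery} are $\fpnp$-complete. They remain so when the query is a pair, $\mathcal F$ consists of all other itemsets of size at most two, and the frequencies have a common denominator bounded by a polynomial in $K$.
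\end{theorem}

By the last condition, the many digits of the answer cannot come from long numbers in the input. They are produced by repeated averaging.

\begin{example}
Let a circuit with two inputs accept the numbers $0$, $1$ and $2$. Spread a mass $\epsilon$ over these three inputs in any way, and let $m_i$ be the mass on those with $x_i=1$. Constrain two further outcomes to have masses $\alpha_1=m_1/2$ and $\alpha_2=(\alpha_1+m_2)/2$. Then $\alpha_2=(m_1+2m_2)/4$. Its largest value is $2\epsilon/4$, from which we read the largest accepted number.
\end{example}

After Theorem~\ref{thr:hide} is applied, the frequencies of pairs from different blocks are still unknown. We confine the whole construction to a rare event and use the remaining mass to raise those frequencies to a common value.

The theorem rules out the other possibility raised in~\cite{tatti-complexity}, that the value of the bound has a short certificate.

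\begin{corollary}
\label{cor:fnp}
Suppose that a nondeterministic polynomial-time machine accepts every consistent input of \prob{MaxQuery} and prints the bound on every accepting path. Then $\np=\mathbf{coNP}$. If the bound can be computed in polynomial time with logarithmically many $\np$ queries, then $\mathbf P=\np$. The same holds for \prob{MinQuery}.
\end{corollary}

For the first claim, reduce the characteristic function of satisfiability to the bound. For the second, use Krentel's theorem that $\mathbf P=\np$ if logarithmically many queries suffice for all of $\fpnp$~\cite{krentel}.

\section{Bounds for a Union}
\label{sec:union}

In our version of Boole's problem no pair is missing. One additional item is enough to conceal the missing pair of Theorem~\ref{thr:conj}.

\begin{example}
Let $z$, $a$ and $b$ be pairwise independent fair bits, and let $t$ be the probability of $a\land b$ given $z=1$. The probability of $a\land b$ given $z=0$ must be $1/2-t$. The union of the three events has probability $3/4+t/2$. It reveals $t$, although no pairwise frequency depends on $t$.
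\end{example}

Placing a hard instance inside the event $z=1$ gives the following result, to which Corollary~\ref{cor:fnp} also applies.

\begin{theorem}
\label{thr:union}
\prob{MaxUnion} and \prob{MinUnion} are $\fpnp$-complete, even when the frequencies have a common denominator bounded by a polynomial in $K$.
\end{theorem}

Several neighbouring problems have been classified before. Consistency is $\np$-complete for probabilities of clauses~\cite{gkp}, for pairwise probabilities~\cite{pitowsky} and for itemsets~\cite{calders}. Calders~\cite{calders} also expresses linear relations between probabilities by itemsets, using families that need not be closed under subsets. For the richer language of conditional constraints, Lukasiewicz~\cite{lukasiewicz} showed that tight bounds are $\fpnp$-complete. In those two settings a relation can be imposed without publishing the marginals of its variables, so our main obstacle is absent. The results closest to Theorem~\ref{thr:union} are the $\np$-hardness of the optimal union interval, due to Kaski, Mannila and Mohapatra~\cite{kaski}, and the hardness results for correlation polyhedra in~\cite{caprara}. Note that $\np$-hardness gives completeness for $\fpnp$ if many adaptive queries are allowed. It does not in general give completeness under metric reductions: the size of a maximum clique is $\np$-hard but is not complete unless $\mathbf P=\np$~\cite{krentel}.

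\section{Maximum Entropy Queries}
\label{sec:me}

Example~\ref{ex:three} shows that the maximum entropy estimate may be irrational. We therefore separate approximation from exact comparison.

\subsection{Approximation}

The reduction in~\cite{tatti-complexity} produces an estimate equal to the fraction of assignments that satisfy a given formula. Computing polynomially many digits is therefore $\shp$-hard. It is no harder than that.

\begin{theorem}
\label{thr:approx}
With a $\shp$ oracle, the frequency of an itemset under $p^{ME}$ can be computed to within $2^{-t}$ in time polynomial in $t$ and the input size.
\end{theorem}

The proof also approximates the parameters of $p^{ME}$, which we need below. This takes some care, since a parameter may affect only transactions of doubly exponentially small probability. We fix one direction at a time. After each step we discard the transactions whose weights are already determined and renormalise the rest, so that a further direction becomes visible.

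\subsection{Exact Comparison}

\begin{definition}
A \emph{counting program} is a sequence of integer-valued gates starting with the constant $1$. Each later gate is the sum, difference or product of two earlier gates, or a \emph{counting gate}
\[
\sum_{x\in C}\prod_{i=1}^k h_i^{x_i}.
\]
Here $C\subseteq\set{0,1}^k$ is given by a boolean circuit, and the arguments $h_i$ are earlier gates, not necessarily distinct. The problem \prob{PosCount} asks whether the last gate is positive.
\end{definition}

\begin{example}
If all arguments are $1$, a counting gate counts the inputs accepted by a circuit. If $C$ is the set of permutation matrices, it computes the permanent of its arguments. Without counting gates we obtain \prob{PosSLP}, the problem that captures exact rational arithmetic at unit cost~\cite{abkm}.
\end{example}

\begin{theorem}
\label{thr:lower}
\prob{PosCount} reduces to \prob{EntrQueryDec} by a polynomial-time many-one reduction. This holds even when the query is a pair and the nonempty members of $\mathcal F$ are single items and pairs of frequency zero.
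\end{theorem}

\begin{theorem}
\label{thr:upper}
\prob{EntrQueryDec} can be decided in polynomial time with an oracle for \prob{PosCount}. Both problems lie in the counting hierarchy.
\end{theorem}

\begin{corollary}
\prob{EntrQueryDec} and \prob{PosCount} are equivalent under polynomial-time Turing reductions. In particular, \prob{EntrQueryDec} can belong to $\pp$ only if \prob{PosSLP} does.
\end{corollary}

Hardness of maximum entropy inference is studied in~\cite{paris,tatti-complexity}. Singh and Vishnoi~\cite{singh} compute maximum entropy distributions with a counting oracle when the frequencies lie well inside the feasible polytope. Straszak and Vishnoi~\cite{straszak} remove that assumption for polytopes of small unary facet complexity. Theorem~\ref{thr:approx} needs neither condition. Fixing one direction per round from an approximate solution is in the spirit of Tardos's method~\cite{tardos}, and the use of Newton's method to reach \prob{PosSLP} follows~\cite{abkm,esy}. The existential theory of the reals was recently placed in the counting hierarchy, even for polynomials given by arithmetic circuits~\cite{openai}. That statement does not cover our equations directly, since they are exponential sums with no known small circuits.

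\section{Conclusions}
\label{sec:concl}

We asked what it costs to infer one probability from the frequencies of a family of itemsets. The sharp bounds are $\fpnp$-complete, for conjunctions and for unions, and pairs of items are enough to make them so. Approximating the maximum entropy estimate is equivalent to counting, and comparing it exactly is equivalent to \prob{PosCount}.

We have not shown that exact comparison is strictly harder than approximation. By our results this is now the question of whether \prob{PosCount} lies in $\mathbf P^{\shp}$, which no longer involves entropy.

\appendix
\section{Appendix}

Below, a quantity is \emph{exponentially bounded} if it is at most $2^{N^{O(1)}}$, where $N$ is the input size.

\subsection{Proof of Theorem~\ref{thr:hide}}

Put $E_0=\Omega$ and $\eta_0=1$. Build one circuit that computes the indicators of $E_0,\ldots,E_m$ and of the complement of $Q$. We may assume that, over the field of two elements, each gate has the form $w=uv$ with distinct wires $u$ and $v$, or the form $w=1+u$.

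For every wire $w$, including the inputs, introduce variables $w'$ and $w''$. Substituting $w'+w''$ for each wire turns the gate equations into
\[
w'+w''+u'v'+u'v''+u''v'+u''v''=0
\qquad\text{or}\qquad
w'+w''+u'+u''+1=0.
\]
Write such an equation as $T_1+\cdots+T_h=0$, and note that no term contains both shares of a wire. Give the gate new variables $z_1,\ldots,z_h$, and let $z_{h+1}=z_1$. There are three kinds of blocks.
\begin{itemize}
\item For each gate and each $i$, take $z_i$, $z_{i+1}$ and the variables of $T_i$. Prescribe the uniform distribution on the solutions of
\begin{equation}
\label{eq:chain}
z_{i+1}=z_i+T_i.
\end{equation}
\item For the wire $w$ computing $E_j$, take $\set{w',w''}$. Prescribe that $w'+w''$ is $1$ with probability $\eta_j$, and that $w'$ is fair and independent of this sum.
\item Let $s_1$ and $s_2$ be the shares of the wire computing the complement of $Q$. Each forms a block and is prescribed to be fair.
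\end{itemize}
Any share not yet covered also gets a block of its own with the fair distribution. Property~3 is immediate. Map an assignment to the vector $x$ of sums of the input shares.

Summing Eq.~\ref{eq:chain} over $i$ gives the gate equation. Conversely, if the gate equation holds, each value of $z_1$ extends uniquely to a solution. So for each $x$, the solutions of all the equations are parametrised by the free bits $w'$, one per wire, and $z_1$, one per gate. Let $r$ be the number of these bits. In every solution, $w'+w''$ is the value of the wire $w$ on input $x$.

An admissible $q$ is carried by solutions. Hence its image $p$ is feasible and $H(q)\le H(p)+r\log2$. Moreover $q(s_1=s_2)=p(Q)$. Two fair bits take the values $00$ and $11$ equally often, which gives Property~1.

For Property~2, draw $x$ from $p$ and draw the $r$ free bits uniformly and independently. The entropy is $H(p)+r\log2$. Given $x$, any shares of distinct wires are independent and fair, and in particular so are the variables of each $T_i$. The bit $z_i$ equals $z_1$ plus a function of the shares, so it is fair and independent of them. Thus blocks of the first kind have the prescribed marginals. The remaining blocks do too, because $p$ is feasible and each share is fair and independent of $x$.

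\subsection{Proof of Theorem~\ref{thr:conj}}

We first recall why the bounds are in $\fpnp$. The satisfying distributions form a polytope. Each vertex has at most $\abs{\mathcal F}+1$ nonzero entries, and these are rationals of polynomial length. Hence the optimum has polynomial length, and whether some satisfying distribution reaches a given threshold is an $\np$ question. Binary search followed by continued fraction rounding finds the optimum. The same argument applies to unions.

For hardness, take an instance of \prob{LexMax} with $n$ inputs. Let $X$ be the set of accepted inputs, let $X_i=\set{x\in X\mid x_i=1}$, and let $v^*$ be the answer.

\paragraph{The event system.}
Let $\Omega$ be the disjoint union of
\[
\Lambda=X\cup\set{\alpha_1,\ldots,\alpha_n,\gamma}
\qquad\text{and}\qquad
\Lambda'=\set{\beta_1,\beta_1',\ldots,\beta_n,\beta_n',\gamma'}.
\]
Require $p(\Lambda)=1/2$ and $p(X)=\epsilon$, where $\epsilon=1/(4n+4)$. For $A\subseteq\Lambda$ and $A'\subseteq\Lambda'$, we can now impose $p(A)=p(A')$ by giving the event $(\Lambda\setminus A)\cup A'$ probability $1/2$. In this way impose, for each $i$,
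\[
p(\alpha_i)=p(\beta_i),\qquad p(\alpha_i)=p(\beta_i'),\qquad
p(\alpha_{i-1})+p(X_i)=p(\beta_i)+p(\beta_i'),
\]
where the term $p(\alpha_0)$ is omitted. These equations give $p(\alpha_i)=(p(\alpha_{i-1})+p(X_i))/2$. For $Q=\set{\alpha_n}$ we obtain
\[
p(Q)=2^{-n}\sum_{x\in X}p(x)\operatorname{val}(x).
\]
Every way of spreading the mass $\epsilon$ over $X$ extends to a feasible distribution. Indeed, the recursion gives $p(\alpha_i)\le\epsilon$, so the masses left for $\gamma$ and $\gamma'$ are nonnegative. The largest value of $p(Q)$ is therefore $\epsilon2^{-n}v^*$. Apply Theorem~\ref{thr:hide}.

\paragraph{The items.}
For every block $j$ and every assignment $t$ with $\mu_j(t)>0$, introduce an item $c_{j,t}$ that stands for this partial assignment. Introduce also an item $b$ that stands for $s_1=s_2=1$. Let $\mathcal U$ be the set of these items, let $M=\abs{\mathcal U}$, and put $\rho=1/(2M^2)$. Two members of $\mathcal U$ \emph{conflict} if they give different values to some variable. Add a last item $a$ and prescribe
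\[
\theta_a=\rho,\qquad \theta_{ac_{j,t}}=\rho\mu_j(t),\qquad \theta_u=M\rho,\qquad
\theta_{uv}=\begin{cases}0&\text{if $u$ and $v$ conflict,}\\ \rho&\text{otherwise,}\end{cases}
\]
for distinct $u,v\in\mathcal U$. The only pair left out is the query $ab$. A common denominator is $16(n+1)M^2$.

Let $q$ be admissible. For each assignment $y$, put mass $\rho q(y)$ on the transaction consisting of $a$ and all members of $\mathcal U$ that agree with $y$. All prescribed frequencies involving $a$ are now correct. Each pair $uv$ without a conflict has mass at most $\rho$, and we add its deficit on the transaction $\set{u,v}$. Each $u\in\mathcal U$ now has mass at most $\rho+(M-1)\rho$, and we add its deficit on $\set{u}$. The total mass used is at most $\rho+M^2\rho\le1$, and the rest goes to the empty transaction. The result satisfies $\theta$ and gives $ab$ the frequency $\rho\,q(s_1=s_2=1)$. In particular, $\theta$ is consistent.

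Conversely, take a satisfying distribution and condition it on $a=1$. The items of a block are mutually exclusive and their conditional probabilities sum to one, so exactly one of them is true. The true items do not conflict. They therefore define an assignment, whose distribution $q$ is admissible. If $b$ is true as well, this assignment has $s_1=s_2=1$. So the frequency of $ab$ is at most $\rho\,q(s_1=s_2=1)$.

It follows that the answer to \prob{MaxQuery} is
\[
\rho\,\epsilon\,2^{-n-1}v^*,
\]
which determines $v^*$. For \prob{MinQuery}, replace $b$ by its negation $\bar b$. The new frequencies are $\theta_{\bar b}=1-\theta_b$ and $\theta_{\bar bu}=\theta_u-\theta_{bu}$ for $u\in\mathcal U\setminus\set b$. The smallest frequency of $a\bar b$ is $\rho$ minus the largest frequency of $ab$.

\subsection{Proof of Theorem~\ref{thr:union}}

Membership was shown above. Take either instance from the previous proof and call its missing pair $ab$. Recall that $\theta_a\le1/2$. Add an item $z$. For every old item $v$, and every old item $u\notin\set{a,b}$, prescribe
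\[
\theta'_z=\tfrac12,\qquad \theta'_{zv}=\tfrac12\theta_v,\qquad \theta'_u=\tfrac12\theta_u,\qquad \theta'_{uv}=\tfrac12\theta_{uv}\quad(u\ne v),
\]
\[
\theta'_a=\tfrac12\theta_a+\tfrac14,\qquad \theta'_b=\tfrac12\theta_b+\tfrac14,\qquad \theta'_{ab}=\tfrac14 .
\]
Every itemset of size at most two now has a frequency.

Suppose that a distribution satisfies $\theta'$. Since $\theta'_u=\theta'_{zu}$, the items $u\notin\set{a,b}$ are false when $z=0$. It follows that the distribution conditioned on $z=1$ satisfies $\theta$. Let $t$ be its frequency of $ab$. Given $z=0$, the items $a$ and $b$ are fair and are both true with probability $1/2-t$. They are therefore both false with the same probability, and the union has probability
\[
1-\tfrac12\left(\tfrac12-t\right)=\tfrac34+\tfrac t2 .
\]

Conversely, any distribution satisfying $\theta$ has $0\le t\le\theta_a\le1/2$. So it can be combined with the distribution just described on $z=0$, and the result satisfies $\theta'$. Thus $\theta'$ is consistent, and the bounds for the union are the images of the bounds for $ab$ under $t\mapsto3/4+t/2$.

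\subsection{Proof of Theorem~\ref{thr:approx}}

Let $D$ be a common denominator of $\theta$, and let $\psi(x)$ be the integer vector with entries $D(S_U(x)-\theta_U)$ for $U\in\mathcal F$. A distribution satisfies $\theta$ exactly when $\psi$ has mean zero.

\paragraph{The support.}
Let $\Omega$ be the set of transactions that have positive probability under some satisfying distribution, and let $V$ be the span of $\psi(\Omega)$. Averaging gives a relation $\sum_{x\in\Omega}\lambda_x\psi(x)=0$ with all $\lambda_x>0$. If $\psi(x)\in V$, then by adding a multiple of this relation we can write $-\psi(x)$ as a nonnegative combination of $\psi(\Omega)$. Hence
\[
\Omega=\set{x\mid\psi(x)\in V}.
\]
Membership in $\Omega$ is certified by a vertex of the polytope of satisfying distributions. So an $\np$ oracle lets us choose a basis of $V$ from $\psi(\Omega)$ greedily, after which membership is decidable in polynomial time. If $V=\set0$, then $p^{ME}$ is uniform on $\Omega$ and counting gives the exact answer. Assume that $d=\dim V\ge1$.

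Fix an exponentially bounded $R\ge2$ with $\abs\Omega\le R$ and $\norm{\psi(x)}\le R$, such that
\begin{equation}
\label{eq:growth}
\max_{x\in\Omega}\ip{y}{\psi(x)}\ge\norm y/R\qquad\text{for all }y\in V,
\end{equation}
and such that, whenever $y$ is in the span of independent vectors $\psi(x_1),\ldots,\psi(x_i)$,
\begin{equation}
\label{eq:cramer}
\norm y\le R\max_j\abs{\ip{y}{\psi(x_j)}}.
\end{equation}
Both follow from Cramer's rule. For Eq.~\ref{eq:growth}, note that the positive relation makes $\set{y\in V\mid\ip y{\psi(x)}\le1\text{ for all }x\in\Omega}$ bounded, and apply the rule to its vertices.

By Eq.~\ref{eq:growth}, the strictly convex function $\sum_{x\in\Omega}e^{\ip y{\psi(x)}}$ has a unique minimiser $y^*$ on $V$. Comparison with $y=0$ gives $\norm{y^*}\le R^2$. The gradient vanishes at $y^*$, so $p^{ME}(x)$ is proportional to $e^{\ip{y^*}{\psi(x)}}$ on $\Omega$.

For rational $y$, we can evaluate the logarithm of such a sum to polynomially many digits, over any nonempty set decidable in polynomial time. First find the largest exponent with the oracle and subtract it from all exponents. The terms now lie in $(0,1]$ and their sum is at least one. Round each term to polynomially many digits and add them with the $\shp$ oracle.

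\paragraph{One round.}
Let $W\ne V$ be spanned by independent vectors $\psi(x_1),\ldots,\psi(x_i)$ with $x_j\in\Omega$. Write $y^*=w^*+u^*$, where $w^*\in W$ and $u^*\in W^\perp\cap V$. Suppose that we know a rational $w\in W$ with $\norm{w-w^*}\le\epsilon\le1/(4R^2)$. We shall enlarge $W$ by one dimension and obtain an error of at most $6R^3\epsilon$.

Let $\Omega'=\set{x\in\Omega\mid\psi(x)\notin W}$. For $u\in W^\perp\cap V$ define
\[
G_w(u)=\log\sum_{x\in\Omega'}e^{\ip{w+u}{\psi(x)}}.
\]
The omitted terms do not depend on $u$, so $u^*$ minimises $G_{w^*}$. Also $\abs{G_w-G_{w^*}}\le R\epsilon$ everywhere. For $u\ne0$, the maximum in Eq.~\ref{eq:growth} is attained in $\Omega'$. Thus $G_w(u)\ge\norm u/R-R\norm w$, whereas $G_w(0)\le\log R+R\norm w$. Consequently every $u$ whose value is within $1$ of the minimum has $\norm u\le R^6$.

A convex function with an evaluation oracle can be minimised over a ball to within $\kappa$ in time polynomial in $\log(1/\kappa)$ and the size of the data~\cite[Theorem~4.3.13]{gls}. Find such a near-minimiser $u$ of $G_w$ for $\kappa=\epsilon^4/(2R^{10})$. The Hessian of $G_w$ is a covariance matrix of norm at most $R^2$. Hence $\norm{\nabla G_w(u)}\le R\sqrt{2\kappa}=\epsilon^2/R^4$.

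Put $y=w+u$. Let $q$ and $q^*$ be the distributions on $\Omega'$ proportional to $e^{\ip y{\psi}}$ and $e^{\ip{y^*}\psi}$, and let $\Delta=\norm{q-q^*}_1$. Pinsker's inequality and $\nabla G_{w^*}(u^*)=0$ give
\begin{align*}
\Delta^2&\le D(q\|q^*)+D(q^*\|q)=\ip{y-y^*}{\mathrm E_q\psi-\mathrm E_{q^*}\psi}\\
&\le R\epsilon\Delta+\ip{u-u^*}{\nabla G_w(u)}\le R\epsilon\Delta+2R^2\epsilon^2 .
\end{align*}
Therefore $\Delta\le2R\epsilon$.

Use the oracle to find $x_{i+1}\in\Omega'$ maximising $\ip y{\psi(x)}$. Then $q(x_{i+1})\ge1/R$, so the logarithms of $q(x_{i+1})$ and $q^*(x_{i+1})$ differ by at most $4R^2\epsilon$. The logarithms of the two normalising sums are $G_w(u)$ and $G_{w^*}(u^*)$, which differ by at most $R\epsilon+\kappa$. Together these give
\[
\abs{\ip{y-y^*}{\psi(x_{i+1})}}\le5R^2\epsilon .
\]
For $j\le i$ we have $\abs{\ip{y-y^*}{\psi(x_j)}}=\abs{\ip{w-w^*}{\psi(x_j)}}\le R\epsilon$. Add $\psi(x_{i+1})$ to $W$. By Eq.~\ref{eq:cramer}, the projections of $y$ and $y^*$ to the new space differ by at most $5R^3\epsilon$. Round the coordinates of the first projection in the chosen basis, so that its length stays polynomial and the error stays below $6R^3\epsilon$.

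\paragraph{The algorithm.}
Start with $W=\set0$, $w=0$ and $\epsilon=2^{-t}(6R^3)^{-d-1}$. After $d$ rounds we have $y\in V$ with $\norm{y-y^*}\le2^{-t}/(6R^3)$. Replacing $y^*$ by $y$ changes each probability by a factor of at most $e^{2R\norm{y-y^*}}$. Evaluating the frequency of the query at $y$ therefore gives the required accuracy.

\subsection{Proof of Theorem~\ref{thr:lower}}

\paragraph{Removing subtraction.}
Represent each gate as a difference $h^+-h^-$. A counting gate expands as
\[
\sum_{x\in C}\ \sum_{x'\le x}(-1)^{\abs{x'}}\prod_i(h_i^+)^{x_i-x_i'}(h_i^-)^{x_i'},
\]
and splitting by the parity of $\abs{x'}$ makes it a difference of two counting gates. The same is true of sums, differences and products. Adding the term $1$ to both parts makes both summation sets nonempty. The last gate is positive exactly when $2h^+>2h^-+1$, and these two numbers are never equal.

We may thus assume that we are given positive integers
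\[
v_0=1,\qquad v_j=\sum_{x\in C_j}\prod_i v_{\pi_j(i)}^{x_i}\quad(1\le j\le n),
\]
where $C_j\ne\emptyset$, $\pi_j(i)<j$ and $v_n\ne v_{n-1}$. We must decide whether $v_n>v_{n-1}$. Let $k\ge2$ bound the number of arguments. By induction, all $v_j$ are at most $\Gamma=2^{(2k)^n}$.

\paragraph{Monomials.}
Let $\delta=2^{-2^P}$, with $P$ chosen below. We list Laurent monomials $M_0,\ldots,M_m$ in variables $u_1,\ldots,u_n$. For $1\le i\le n$ we take $M_i=u_i$. Every other index is \emph{derived}, meaning that
\[
M_i=c_i\Big/\prod_{l\in J_i}M_l,\qquad c_i\in\set{1,2},\quad J_i\subseteq\set{0,\ldots,i-1}.
\]
We set $c_0=1$ and $J_0=\emptyset$, so that $M_0=1$, and we include $0$ in every other $J_i$. One derived index yields the constant $2$ or a reciprocal. Two yield a copy of an earlier monomial, or a product of monomials with distinct indices. So by repeated squaring, a list of length $m=O(P+nk)$ can contain the following, at distinct indices:
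\begin{itemize}
\item $\delta^ju_j$ and $\delta^j/u_j$ for $1\le j\le n$;
\item $u_{\pi_j(i)}^2$ for each $j$ and each argument position $i$, where $u_0=1$;
\item $\delta^{n+1}u_n^2$ and $\delta^{n+1}u_{n-1}^2$;
\item as its last entry, $M_m=1$ with $c_m=1$ and $J_m=\set0$.
\end{itemize}
Put $r=\sqrt\delta$ and $r_j=2^{m+3}(8k)^jr$. Since $m$ is linear in $P$, some polynomially bounded $P$ gives
\begin{equation}
\label{eq:small}
\Gamma r_{n+1}<1/4 .
\end{equation}

\paragraph{The event system.}
Each outcome $\omega$ has an index set $I(\omega)$ containing $0$. For each derived $l$ there is a \emph{heavy} outcome $\beta_l$ with $I(\beta_l)=\set l\cup J_l$. The other outcomes are \emph{light}. We describe their index sets, apart from $0$, by naming the monomials.
\begin{itemize}
\item At level $j\le n$ there is an outcome $\omega_j$ with $\delta^ju_j$. For each $x\in C_j$ there is also an outcome $\omega_{j,x}$ with $\delta^j/u_j$ and with $u^2_{\pi_j(i)}$ for those $i$ that have $x_i=1$.
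\item At level $n+1$ there is an outcome $\omega_+$ with $\delta^{n+1}u_n^2$, and an outcome $\omega_-$ with $\delta^{n+1}u_{n-1}^2$ and $M_m$.
\end{itemize}
Let $E_i=\set{\omega\mid i\in I(\omega)}$, and let $S$ be the sum of $c_l$ over derived $l$. Prescribe to each $E_i$ its probability under the distribution that gives $\beta_l$ the mass $c_l/S$. This distribution is then feasible. All these sets have small circuits.

Take $Q=\set{\beta_m,\omega_+}$. Since $E_m=\set{\beta_m,\omega_-}$ has probability $1/S$, every feasible $p$ obeys
\begin{equation}
\label{eq:readout}
p(Q)=1/S+p(\omega_+)-p(\omega_-).
\end{equation}

\paragraph{Locating the maximiser.}
For $y\in\mathbb R^{m+1}$, let $W(\omega)=\exp\sum_{i\in I(\omega)}y_i$ and
\[
\Phi(y)=\sum_\omega W(\omega)-\sum_lc_l\log W(\beta_l).
\]
The equation $\partial\Phi/\partial y_i=0$ says that $W/S$ gives $E_i$ its prescribed probability. As $E_0$ is the whole space, $W/S$ is a feasible distribution at any critical point. By Section~\ref{sec:prel} it is then the one of largest entropy.

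Change coordinates to $g_j=y_j$ for $1\le j\le n$ and $b_l=\log(W(\beta_l)/c_l)$ for derived $l$. The change is triangular, with inverse $y_l=\log c_l+b_l-\sum_{i\in J_l}y_i$. By induction, $y_i$ equals $\log M_i(e^g)$ plus a linear form in $b$ whose coefficients have absolute sum at most $2^i$. For light $\omega$ we thus have
\[
W(\omega)=M_\omega(e^g)\,e^{\ell_\omega(b)},\qquad M_\omega=\prod_{i\in I(\omega)}M_i,\qquad \norm{\ell_\omega}_1\le2^{m+1}.
\]
Up to a constant, $\Phi=\sum_lc_l(e^{b_l}-b_l)+\sum_{\omega\text{ light}}W(\omega)$.

Consider the box
\[
\abs{b_l}\le r,\qquad \abs{g_j-\tfrac12\log v_j}\le r_j ,
\]
and let $W^*$ denote the weights at its centre. The definition of $v_j$ gives
\[
W^*(\omega_j)=\sum_{x\in C_j}W^*(\omega_{j,x})=\delta^j\sqrt{v_j}.
\]
For an outcome of level $j$, the coordinates other than $g_j$ change $\log W$ within the box by at most
\begin{equation}
\label{eq:error}
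2kr_{j-1}+2^{m+1}r\le r_j/2 .
\end{equation}
By Eq.~\ref{eq:small}, all light outcomes satisfy $W\le2W^*$. So for each $j\ge0$, the levels above $j$ have total weight at most $8\Gamma\delta^{j+1}$.

On a face $b_l=\pm r$, the term $c_l(e^{b_l}-1)$ of $\partial\Phi/\partial b_l$ has sign $\pm$ and size at least $r/2$. The light outcomes contribute at most $2^{m+4}\Gamma\delta<r/2$.

On a face $g_j=\frac12\log v_j\pm r_j$, level $j$ contributes $W(\omega_j)-\sum_xW(\omega_{j,x})$ to $\partial\Phi/\partial g_j$. By Eq.~\ref{eq:error}, this has sign $\pm$ and size at least $\delta^j(e^{r_j/2}-e^{-r_j/2})\ge\delta^jr_j$. Lower levels contribute nothing. Higher levels have exponents of $u_j$ at most $2k$, so they contribute at most $16k\Gamma\delta^{j+1}<\delta^jr_j$.

Thus $\Phi$ increases outwards on every face, and its minimum over the box is a critical point. At that point, by Eq.~\ref{eq:error},
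\[
\abs{\log\frac{W(\omega_+)}{W(\omega_-)}-\log\frac{v_n}{v_{n-1}}}\le r_{n+1}<\frac1\Gamma\le\abs{\log\frac{v_n}{v_{n-1}}}.
\]
By Eq.~\ref{eq:readout}, the maximum entropy value of $p(Q)$ exceeds $1/S$ exactly when $v_n>v_{n-1}$.

\paragraph{The items.}
Apply Theorem~\ref{thr:hide}. Introduce the items $c_{j,t}$ as in the proof of Theorem~\ref{thr:conj}. Give $c_{j,t}$ the frequency $\mu_j(t)$, give conflicting pairs the frequency zero, and prescribe nothing else. Under a satisfying distribution, exactly one item of each block is true and the true items agree. Satisfying distributions therefore correspond to admissible ones, with the same entropy. Let $B$ be the pair of items that say $s_1=1$ and $s_2=1$ in the blocks $\set{s_1}$ and $\set{s_2}$. By Theorem~\ref{thr:hide}, its frequency under $p^{ME}$ is half the maximum entropy value of $p(Q)$. The threshold $\tau=1/(2S)$ completes the reduction.

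\subsection{Proof of Theorem~\ref{thr:upper}}

An oracle for \prob{PosCount} simulates a $\shp$ oracle by binary search. We may therefore use the algorithm and notation from the proof of Theorem~\ref{thr:approx}, and we again assume $d\ge1$. In the basis found there, write $y=\sum_i\lambda_i\psi(x_i)$. Then $\ip y{\psi(x)}=\ip\lambda{a(x)}$, where $a_i(x)=\ip{\psi(x_i)}{\psi(x)}$. The integer vectors $a(x)$, for $x\in\Omega$, span $\mathbb R^d$. Let $\lambda^*$ correspond to $y^*$.

\paragraph{A rational iteration.}
Put $t_i=e^{\lambda_i}$, and write $t^{a}=\prod_it_i^{a_i}$. Define
\[
T=\sum_{x\in\Omega}t^{a(x)}a(x)a(x)^{\mathsf T},\qquad h=-T^{-1}\sum_{x\in\Omega}t^{a(x)}a(x),
\]
and replace each $t_i$ by $t_i(1+h_i)$.

The matrix $T$ is positive definite but may be very badly conditioned. However, for any positive weights, the weighted least squares solution of a system of full column rank is a convex combination of the solutions of its nonsingular square subsystems~\cite{bental}. By Cramer's rule there is thus an exponentially bounded integer $A\ge2$, independent of $t$, such that $\norm{a(x)}\le A$ and
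\begin{equation}
\label{eq:ls}
\Bigl\|T^{-1}\sum_xt^{a(x)}a(x)\xi_x\Bigr\|\le A\max_x\abs{\xi_x}
\end{equation}
for all reals $\xi_x$.

Let $\varepsilon=\lambda-\lambda^*$ and $C=A^3+4$, and suppose that $\norm\varepsilon\le1/(2C)$. We have
\[
e^{-\ip\varepsilon{a(x)}}=1-\ip\varepsilon{a(x)}+\xi_x,\qquad\abs{\xi_x}\le A^2\norm\varepsilon^2 .
\]
Substituting this into the optimality condition $\sum_xt^{a(x)}e^{-\ip\varepsilon{a(x)}}a(x)=0$ gives
\[
\varepsilon+h=T^{-1}\sum_xt^{a(x)}a(x)\xi_x .
\]
By Eq.~\ref{eq:ls}, $\norm{\varepsilon+h}\le A^3\norm\varepsilon^2$, and so $\norm h\le2\norm\varepsilon\le1/2$. Since $\abs{\log(1+h_i)-h_i}\le h_i^2$, the new error is at most $C\norm\varepsilon^2$. After $j$ steps it is at most $2^{-2^j}$.

\paragraph{The iteration as a program.}
The proof of Theorem~\ref{thr:approx} gives $\lambda^*$ to any polynomial number of digits. We can therefore choose starting values $t_i=2^{k_i}\sigma_i$ with error at most $1/(2C)$, where the integer $k_i$ and the rational $\sigma_i$ have polynomial length. Repeated squaring produces these values.

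Keep every rational as a numerator and a positive denominator, say $t_i=n_i/d_i$. The sums we need have the form $\sum_xc(x)t^{a(x)}$, where $c(x)$ is an integer computable in polynomial time. Multiplied by $\prod_i(n_id_i)^A$, such a sum becomes
\[
\sum_{x\in\Omega}\ \sum_{1\le j\le\abs{c(x)}}\operatorname{sign}(c(x))\prod_in_i^{A+a_i(x)}d_i^{A-a_i(x)} .
\]
This is one counting gate. The bits of $x$ and $j$ get the argument $1$, the sign selects the argument $-1$, and the binary digits of the exponents select among the arguments $n_i^{2^l}$ and $d_i^{2^l}$. As $T$ is positive definite, Gaussian elimination needs no pivoting. Hence polynomially many steps, followed by evaluation of the frequency of $B$, form a counting program of polynomial size.

\paragraph{The required precision.}
Let $f$ be the frequency of $B$ under $p^{ME}$. Then $f-\tau$ is the only real $z$ for which there is a positive vector $t$ with
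\[
\sum_{x\in\Omega}t^{a(x)}a(x)=0,\qquad\sum_{x\in\Omega}(S_B(x)-\tau-z)\,t^{a(x)}=0 .
\]
After clearing denominators, these equations have exponentially bounded degrees and integer coefficients. Eliminating one block of $d$ real quantifiers from polynomials of degree $\nu$ and coefficient length $\ell$, with one free variable, yields polynomials of degree $\nu^{O(d)}$ and coefficient length $\ell\nu^{O(d)}$~\cite[Theorem~14.16]{bpr}. The set defined is a single point, so $f-\tau$ is a root of a nonzero polynomial of this kind. By Cauchy's bound, either $f=\tau$ or $\abs{f-\tau}>\zeta$, where $\zeta=2^{-2^s}$ for some polynomially bounded $s$.

Polynomially many steps give a value $\tilde f$ with $|\tilde f-f|<\zeta/4$. Then $f>\tau$ exactly when $\tilde f-\tau-\zeta/2>0$, and this is one question to \prob{PosCount}.

\paragraph{The counting hierarchy.}
We follow the argument given for \prob{PosSLP} in~\cite{abkm}. The value $v$ of a counting program satisfies $\abs v<2^{2^s}$ for some polynomially bounded $s$. So $v>0$ exactly when the binary digit of weight $2^{2^s}$ in the nonnegative integer $v-1+2^{2^s}$ is one. This integer is determined by its residues modulo the primes of $O(s)$ bits. Each residue can be computed gate by gate in polynomial time with a $\shp$ oracle. Conversion from residues to binary is in Dlogtime-uniform $\mathbf{TC}^0$~\cite{hab}. Apply these circuits to the exponentially long table of residues. Their gates have names of polynomial length, and each of their constantly many layers costs one further $\pp$ oracle. Thus \prob{PosCount}, and with it \prob{EntrQueryDec}, lies in the counting hierarchy.

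\end{document}
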